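\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ALP}{\mathcal{A}_{LP}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\df}[1]{\textit{\textbf{#1}}}

\title{Laurent phenomenon algebras arising from\\ punctured surfaces and quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wilson showed that unpunctured marked surfaces, orientable or not, give rise to Laurent phenomenon algebras, and that punctured ones do so once principal laminations are added. We determine the LP algebra of a punctured surface without laminations, apart from finitely many small surfaces. The horocycle lengths at the punctures become cluster variables, and the clusters correspond to ideal triangulations. We also determine the LP algebra of every quiver with irreducible, non-constant exchange binomials, in terms of a Coxeter group acting on the cluster complex. This covers orientable surfaces with arbitrary laminations.
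\end{abstract}

\tableofcontents

\section{Introduction}

A cluster algebra \cite{FZ1} grows from one seed by repeatedly exchanging a variable through a binomial relation, and every variable so produced is a Laurent polynomial in the initial ones. Lam and Pylyavskyy \cite{LP} showed that the binomials can be replaced by arbitrary irreducible polynomials. In their Laurent phenomenon (LP) algebras each exchange polynomial is \textit{normalised} before use, that is, divided by a monomial which depends on the other exchange polynomials. A single seed can therefore generate a cluster algebra and an LP algebra which differ. This happens already in type $A_3$ \cite[Example 4.7]{LP}.

Fomin, Shapiro and Thurston \cite{FST} attached cluster algebras to orientable marked surfaces, and Dupont and Palesi \cite{DP} attached quasi-cluster algebras to non-orientable ones. Wilson \cite{W1} proved that for an unpunctured surface with boundary variables the quasi-arc complex is the cluster complex of an LP algebra. He also found the obstruction in the punctured case: two tagged arcs can have the same exchange polynomial, and then LP mutation is not the tagged flip. In \cite{W2} he separated these polynomials by adding principal laminations. This leaves open which LP algebra the seed of a punctured surface generates when nothing is added.

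We answer this question. Tags do not appear. Instead each puncture becomes a quasi-arc, whose length is the length of its horocycle. Inside a once-punctured digon with sides $a,b$, the two radii $r,r'$ and the puncture $p$ satisfy
\[ r\,r'\,p=a+b, \]
and any two of the three can be completed to a cluster. With quasi-arcs and flips extended in this way (Subsection \ref{newdefs}) we prove the following.

\medskip
\noindent\textbf{Theorem \ref{main}.} \textit{Let $(S,M)$ be a marked surface, orientable or not, punctured or not, whose ideal triangulations have $N\geq2$ triangles. Give each boundary segment its own variable or the value $1$. If $N\in\{2,4\}$, assume that there is at least one boundary variable. Then for every ideal triangulation $T$ the cluster complex of $\ALP(\Sigma_T)$ is isomorphic to the quasi-arc complex $\Delta^{\otimes}(S,M)$, and its exchange graph is isomorphic to the flip graph $E^{\otimes}(S,M)$. The correspondence is:}
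\begin{center}
\begin{tabular}{ccc}
$\ALP(\Sigma_T)$ && $(S,M)$\\[2pt]
\textit{Cluster variables} &$\longleftrightarrow$& \textit{Lengths of quasi-arcs, punctures included}\\
\textit{Clusters} &$\longleftrightarrow$& \textit{Ideal triangulations}\\
\textit{LP mutation} &$\longleftrightarrow$& \textit{Flips}
\end{tabular}
\end{center}
\textit{Every cluster variable has non-negative Laurent coefficients in every cluster.}
\medskip

Under the conventions of \cite{W1}, where $\partial S\neq\varnothing$ and each boundary segment has a variable, this removes the word `unpunctured' from the main theorem. It also covers all closed surfaces with $\chi(S\setminus M)\leq-3$. For the five closed surfaces with $\chi(S\setminus M)=-2$ the conclusion is false.

For orientable surfaces we can allow arbitrary coefficients, and the surface then plays no role. Call two mutable vertices of a quiver \textit{twins} if their columns in the extended exchange matrix are equal. Transposing twins is an automorphism of the cluster algebra. Let $W$ be the group generated by these transpositions, taken over all seeds.

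\medskip
\noindent\textbf{Theorem \ref{quivermain}} (short form). \textit{Let $Q$ be a quiver, possibly with frozen vertices, whose exchange binomials are irreducible and non-constant. Then $W$ is a Coxeter group, with a set $\cS$ of simple reflections. If $Q$ itself has no twins, the LP algebra generated by its seed is related to its cluster algebra as follows:}
\begin{center}
\begin{tabular}{ccc}
\textit{LP cluster variables} &$\longleftrightarrow$& \textit{$W$-orbits of cluster variables, and elements of $\cS$}\\
\textit{LP clusters} &$\longleftrightarrow$& \textit{$W$-orbits of clusters}
\end{tabular}
\end{center}
\textit{If $Q$ has twins, its LP cluster complex is an iterated simplicial wedge of that of the quiver obtained by deleting duplicate vertices.}
\medskip

Lam and Pylyavskyy \cite[Section 4]{LP} gave conditions under which the two algebras agree, and the theorem describes what happens when they do not. For an orientable surface with $N=3$ or $N\geq5$ the group $W$ consists of tag changes. For the four-punctured sphere it is the Weyl group of type $D_4$. We do not treat laminations on non-orientable surfaces, nor do we determine the LP algebras of the finitely many non-orientable surfaces excluded from Theorem \ref{main}.

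Several ingredients have appeared before. Horocycle lengths relate plain and notched arcs in \cite{FT,MSW} and are generators of the skein algebra of Roger and Yang \cite{RY}. Vertices with a common exchange polynomial control the class groups of acyclic cluster algebras \cite{GLS}. Weyl group actions at punctures, and the position of weights of cluster variables relative to Weyl chambers, are studied in \cite{GS,FP}.

Section 2 recalls LP algebras and gives a criterion for recognising LP mutation. Section 3 recalls triangulations and lambda lengths. Section 4 proves Theorem \ref{main} and then treats the seeds of tagged triangulations. Section 5 deals with quivers and returns at the end to laminated surfaces.

\section{Laurent phenomenon algebras}

The definitions are those of \cite{LP}. Let $R$ be $\Z$ or a polynomial ring over $\Z$. An \df{LP seed} $\Sigma=(\mathbf x,\mathbf F)$ consists of a \df{cluster} $\mathbf x=\{x_1,\dots,x_n\}$, algebraically independent over $R$, and irreducible \df{exchange polynomials} $F_i\in R[\mathbf x]$. No $x_k$ divides $F_i$, and $F_i$ does not involve $x_i$. Variables and polynomials are considered up to sign. Put
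\[ L(\Sigma)=R[\mathbf x^{\pm1}],\qquad A_j=R[x_k^{\pm1}:k\neq j],\qquad L_j=A_j[(F_j/x_j)^{\pm1}]. \]
The element $F_j$ is prime in $L_j$. Let $v_j$ be the corresponding valuation. Then $v_j(x_k)=\delta_{jk}$ and, for $c_r\in A_j$,
\begin{equation}\label{val}
v_j\Big(\sum_r c_rx_j^r\Big)=\min_r\big(r+\operatorname{ord}_{F_j}c_r\big).
\end{equation}
The \df{normalised} exchange polynomial is $\hat F_i=F_i/\prod_{j\neq i}x_j^{v_j(F_i)}$. It is the only product of $F_i$ with a Laurent monomial in the $x_j$, $j\ne i$, which has $v_j=0$ for all $j\neq i$.

\begin{defn}
The \df{mutation} $\mu_i\Sigma$ replaces $x_i$ by $x_i'=\hat F_i/x_i$. If $F_j$ does not involve $x_i$ then $F_j'=F_j$. Otherwise $\hat F_i$ is a polynomial in $x_j$ \cite[Lemma 2.7]{LP}, and we put $Z=\hat F_i|_{x_j\leftarrow0}$. To obtain $F_j'$, substitute $x_i\leftarrow Z/x_i'$ in $F_j$, remove all factors in common with $Z$, and multiply by the Laurent monomial which makes the result a polynomial divisible by no cluster variable.
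\end{defn}

The result is an LP seed with Laurent ring $L_i$, and mutation is an involution \cite[Propositions 2.15, 2.16]{LP}. The \df{LP algebra} $\ALP(\Sigma)$ is generated by the variables of all seeds reachable from $\Sigma$. Its \df{cluster complex} has the clusters as facets, and its \df{exchange graph} joins clusters related by a mutation. The Laurent phenomenon \cite[Theorem 5.1]{LP} states that every cluster variable lies in the Laurent ring of every seed.

The next three statements are close to Fei's results on upper LP algebras, see \cite[Theorem 1.3]{Fei1} and \cite[Propositions 1.1, 1.3]{Fei2}. We prove them in the form we need.

\begin{lem}\label{invariance}
Let $\Sigma'=\mu_i\Sigma$ have valuations $v_j'$. Then $v_j'=v_j$ for all $j\neq i$.
\end{lem}

\begin{proof}
Let $x_j^*$ and $x_j^{**}$ replace $x_j$ in $\mu_j\Sigma$ and $\mu_j\Sigma'$. Normalisation gives $v_j(x_i')=0$. We claim that $v_j(F_j')=1$, so that $v_j(x_j^{**})=0$. This is clear if $F_j'=F_j$. Otherwise substitute $x_i'=\hat F_i/x_i$ to view $F_j'$ in $A_j[x_j]$. Its constant term is $F_j$ multiplied by a Laurent monomial and by powers of factors of $Z$. Since $F_j$ involves $x_i$ and $Z$ does not, this term has order $1$ at $F_j$, and the claim follows from (\ref{val}).

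By the Laurent phenomenon, $L_j[1/(x_i'x_j^{**})]$ and $L_j'[1/(x_ix_j^*)]$ are the same ring $\Lambda$. The element $x_j$ is prime in both $L_j$ and $L_j'$, and by the first paragraph it is not a unit of $\Lambda$. Hence $v_j$ and $v_j'$ both equal the $x_j$-adic valuation of $\Lambda$.
\end{proof}

\begin{lem}\label{prime}
Let $z$ be a cluster variable of $\ALP(\Sigma)$ outside the cluster of $\Sigma$. Then $v_k(z)=0$ for all $k$, and $z$ is a prime of $L(\Sigma)$ associated to no other cluster variable.
\end{lem}

\begin{proof}
Let $V(\Sigma)$ consist of $v_1,\dots,v_n$ and the valuations at the primes of $L(\Sigma)$. The rings $L(\Sigma)$ and $L(\mu_i\Sigma)$ agree after inverting $F_i$, and their valuations at $F_i$ are $v_i'$ and $v_i$ respectively. With Lemma \ref{invariance} this shows that $V$ is invariant under mutation. Working in a seed which contains a given cluster variable, we see that exactly one member of $V$ is non-zero on it, with value $1$. If two variables give the same member, their ratio is a unit of $L(\Sigma)$ on which all $v_k$ vanish, so it is $\pm1$. The lemma follows.
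\end{proof}

\begin{prop}\label{recognise}
Consider a family of LP seeds with the following properties.
\begin{itemize}
\item For each member $\Sigma$ and each $i$ there is a member $\Sigma^i$ whose cluster is that of $\mu_i\Sigma$, and in which $x_i'$ has exchange polynomial $F_i$.
\item Every variable of the family lies in the Laurent ring of every member.
\end{itemize}
Then $\Sigma^i=\mu_i\Sigma$ for all $\Sigma$ and $i$.
\end{prop}

\begin{proof}
Let $j\neq i$, and let $G$ be the exchange polynomial of $x_j$ in $\Sigma^i$. The variable $\hat G/x_j$ belongs to the family, so it lies in $L(\Sigma^j)=L_j$. By Lemma \ref{invariance} we get $v_j'(G)\geq1$. As $G$ does not involve $x_j$, it is divisible by $F_j'$, and irreducibility gives $G=\pm F_j'$.
\end{proof}

\begin{defn}
To \df{split} a variable $z$ of a seed, replace it by two variables $z_1,z_2$, both with exchange polynomial $F_z$, and substitute $z=z_1z_2$ in the other polynomials. The \df{simplicial wedge} of a complex at a vertex $z$ has a facet $(\sigma\setminus z)\cup\{z_1,z_2\}$ for each facet $\sigma\ni z$, and two facets $\sigma\cup\{z_1\}$, $\sigma\cup\{z_2\}$ for each facet $\sigma\not\ni z$.
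\end{defn}

\begin{lem}\label{wedge}
Splitting $z$ replaces the cluster complex by its simplicial wedge at $z$. The cluster variables other than $z$ are unchanged.
\end{lem}

\begin{proof}
We build a family of seeds. From each old seed containing $z$ take its splitting. From each other old seed take two seeds, obtained by adjoining $z_1$ or $z_2$ with the numerator of $z$ as exchange polynomial. These are LP seeds by Lemma \ref{prime}, and all variables are Laurent in all of them. On the old field, the valuation of an old variable restricts to its old valuation. That of $z_1$ or $z_2$ restricts to $v_z$ in the first case, and to the valuation at the prime $z$ of the Laurent ring in the second.

Using Lemma \ref{prime} we can now read off the normalisations. In the first case $x_k$ is exchanged with $x_k'$ as before, while $z_1$ has normalised polynomial $\hat F_z/z_2$ and is exchanged with $z'$. In the second case, with $z_2$ adjoined, $z_2$ is exchanged with $z_1$. Each $x_k$ is exchanged with $x_k'$, unless $x_k'=z$, when it is exchanged with $z/z_2=z_1$. The same holds with the indices swapped. These exchanges connect the family, and Proposition \ref{recognise} applies.
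\end{proof}

\section{Triangulations and lambda lengths}

We follow \cite{FST,DP,W2}. Let $S$ be a compact connected surface and $M$ a non-empty finite set meeting every boundary component. Interior points of $M$ are \df{punctures}. An \df{arc} is an isotopy class of simple curves joining marked points, which is neither contractible nor isotopic to a boundary segment. An \df{ideal triangulation} is a maximal collection of non-crossing arcs. Any two are connected by replacing diagonals of quadrilaterals \cite{Hat,Mos}.

Let $N$ be the number of triangles. Each boundary segment receives its own variable or the value $1$, and $R$ is the polynomial ring in the boundary variables. Throughout Sections 3 and 4 we assume that $N\geq2$, and that there is a boundary variable if $N=2$.

A triangle is \df{folded} if two of its sides are the same arc $r$, its \df{inner arc}. The third side $\ell$ is its \df{rim}. It bounds either a once-punctured monogon or a M\"obius strip with one marked point. The \df{core} is the puncture in the first case, and the one-sided simple closed curve of the strip in the second. By our assumption $\ell$ is an arc, and bounds such a region on one side only. Being a rim is a property of the arc and does not depend on the triangulation.

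Consider the complete hyperbolic structures on $S\setminus M$ with geodesic boundary, a cusp at each marked point and a horocycle at each cusp \cite{Pen}. Horocycles of the hyperbolic plane correspond to pairs $\pm u$ of non-zero vectors in $\mathbb R^2$, and isometries to matrices of determinant $\pm1$. We use three kinds of \df{length}.
\begin{itemize}
\item An arc or boundary segment with a lift joining $u$ to $v$ has lambda length $\lambda(u,v)=|\det(u,v)|$.
\item A one-sided closed curve with holonomy $g$ has length $|\operatorname{tr}g|$.
\item A puncture has the length of its horocycle. This is the sum of $a/(bc)$ over the corners at the puncture, where $b,c$ are the lengths of the sides at the corner and $a$ is that of the opposite side.
\end{itemize}
Gluing decorated ideal triangles shows that the lengths of the arcs and boundary segments of an ideal triangulation are free positive coordinates. We restrict to the structures in which segments of value $1$ have length $1$, and identify the other boundary lengths with their variables. We denote an object and its length by the same letter.

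The diagonals of a quadrilateral with consecutive sides $a_1,\dots,a_4$ satisfy the Ptolemy relation $\gamma\gamma'=a_1a_3+a_2a_4$. In a folded triangle with core a puncture $p$ or a one-sided curve $d$ we have, respectively,
\begin{equation}\label{rim}
\ell=r^2p,\qquad \ell=rd.
\end{equation}
The first is the corner formula. The second is from \cite{DP}, and is also the case $k=1$ of the trace computation in Lemma \ref{laurent} below.

\section{Connecting LP algebras and punctured surfaces}

\subsection{Punctures as quasi-arcs.}\label{newdefs}

\begin{defn}
A \df{quasi-arc} is an arc which is not a rim, a one-sided simple closed curve, or (if $|M|\geq2$) a puncture. The \df{quasi-triangulation} $T^\flat$ of an ideal triangulation $T$ is obtained by replacing each rim by its core. The \df{quasi-arc complex} $\Delta^{\otimes}(S,M)$ has the quasi-triangulations as facets.
\end{defn}

Every quasi-arc lies in some $T^\flat$. A core meets exactly one arc of $T^\flat$, and its rim encloses their union, so $T\mapsto T^\flat$ is injective. Without punctures we recover the complex of \cite{W1}. By (\ref{rim}) the lengths of $T^\flat$ are algebraically independent over $R$, and each arc of $T$ is a monomial in them.

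Let $\gamma\in T^\flat$. Its \df{diagonal} is the corresponding rim if $\gamma$ is an inner arc or a core, and is $\gamma$ otherwise. The diagonal separates two distinct triangles of $T$, which form the \df{region} of $\gamma$. The region is a quadrilateral with at most one pair of sides glued, since otherwise $S$ would be closed with $N=2$. If two adjacent sides are glued, the region is a once-punctured digon or a M\"obius strip with two marked points. In both cases we call the remaining sides $a,b$.

The digon contains the puncture $p$ and two radii $r,r'$, and $T^\flat$ contains two of these three. The strip contains a one-sided curve $d$, an arc $e$ joining the two marked points, and two loops $c,c'$ crossing $d$. Here $T^\flat$ contains one of $d,e$ and one of $c,c'$. If it contains $e$, the quadrilateral of $c$ has opposite sides glued along $e$, so $cc'=e^2+ab$.

We now define the \df{flip} of $\gamma$ and its exchange polynomial $F_\gamma$.
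\begin{enumerate}
\item[(1)] No adjacent sides are glued. Then $\gamma$ flips to the other diagonal $\gamma'$, and $\gamma\gamma'=F_\gamma:=a_1a_3+a_2a_4$.
\item[(2)] The region is a once-punctured digon. Then $\gamma$ flips to the member of $\{r,r',p\}$ not in $T^\flat$, and $rr'p=F_\gamma:=a+b$.
\item[(3)] The region is a M\"obius strip and $\gamma\in\{d,e\}$. Then $\gamma$ flips to the other of the two, and $de=F_\gamma:=a+b$.
\item[(4)] The region is a M\"obius strip, $\gamma=c$ and $d\in T^\flat$. Then $c$ flips to $c'$, and $cc'=F_\gamma/d^2$ with $F_\gamma:=(a+b)^2+d^2ab$.
\end{enumerate}
The relations in (2) and (3) follow from (\ref{rim}) and the Ptolemy relations $\ell r'=r(a+b)$ and $\ell e=c(a+b)$. That in (4) follows from (3) and $cc'=e^2+ab$. Flipping is an involution and preserves the exchange polynomial of the flipped quasi-arc. Every change of diagonal in $T$ is a flip, so the \df{flip graph} $E^\otimes(S,M)$ is connected.

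Let $\Sigma_T$ consist of the cluster $T^\flat$ and the polynomials $F_\gamma$, with rims expanded by (\ref{rim}).

\subsection{Laurent expansions.}

The following lemma uses the matrix products of \cite{MW,GPW}. For earlier positivity results see \cite{MSW,W3}.

\begin{lem}\label{laurent}
The length of a quasi-arc $\gamma$ is a Laurent polynomial in $T^\flat$ over $R$ with non-negative coefficients. These sum to $1$ if and only if $\gamma\in T^\flat$. In particular, distinct quasi-arcs have distinct lengths.
\end{lem}

\begin{proof}
It suffices to find positive expansions in the sides of $T$ with only arcs in the denominators. For a puncture the corner formula is one. It has a single term exactly when the puncture is a core.

Now follow a geodesic in the universal cover. Choose the vectors at the vertices of the triangles it crosses in a half-plane, in their cyclic order. If it crosses the edge $(u,v)$ into a triangle with third vertex $w$, then
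\begin{equation}\label{step}
w=\frac{\lambda(w,v)}{\lambda(u,v)}\,u+\frac{\lambda(u,w)}{\lambda(u,v)}\,v .
\end{equation}
Let $\gamma\notin T$ be an arc, lifted to run from $\xi$ to $\eta$, and let $(u,v)$ be the first edge it crosses. Iterating (\ref{step}) gives $\eta=Au+Bv$ with $A,B$ non-zero positive Laurent polynomials. So $\gamma=A\lambda(\xi,u)+B\lambda(\xi,v)$ has coefficient sum at least $2$.

Let $\gamma$ be a one-sided curve with holonomy $g$, whose geodesic crosses $T$ in $k\geq1$ points. The axis of $g$ crosses successive edges $(u_0,v_0),\dots,(u_k,v_k)$, the last being the image of the first. By (\ref{step}), $(u_k,v_k)=(u_0,v_0)\Pi$, where $\Pi$ is a product of $k$ triangular matrices whose non-zero entries are Laurent monomials. The map $g$ exchanges the two sides of its axis and has determinant $-1$. So, after replacing $g$ by $-g$ if necessary, $gu_0=v_k$ and $gv_0=u_k$. Hence $|\operatorname{tr}g|=\Pi_{12}+\Pi_{21}$. When all sides have length $1$, the factors of $\Pi$ are $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ or $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$, so this sum is at least $k$. If $k=1$ then $\gamma$ is the core of a folded triangle.

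Finally, suppose $\gamma$ and $\delta$ have the same length, and choose $T$ with $\gamma\in T^\flat$. Then $\delta\in T^\flat$, and $\delta=\gamma$ by algebraic independence.
\end{proof}

\subsection{Triangulations and their LP seeds.}

\begin{lem}\label{seed}
$\Sigma_T$ is an LP seed, and no $F_\gamma$ is constant.
\end{lem}

\begin{proof}
A side occurring in (1)--(4) is not an inner arc. If it is a rim, its folded triangle lies outside the region. Hence distinct sides give coprime monomials, and none involves $\gamma$ or, in case (4), $d$. Not all of these monomials equal $1$, as otherwise $N=2$ and there is no boundary variable.

In cases (1)--(3), $F_\gamma$ is therefore a sum of two coprime monomials in which some variable has exponent $1$ or $2$. Up to a unit and a monomial change of variables it is $1+t$ or $1+t^2$, so it is irreducible. In case (4) it is a quadratic in $d$ with coprime coefficients. It has no root, because $-(a+b)^2/(ab)$ takes negative values and so is not a square.
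\end{proof}

\begin{lem}\label{coincide}
Suppose $F_\gamma=F_\delta$ for distinct $\gamma,\delta\in T^\flat$. Then either $\gamma$ and $\delta$ lie in a common region of type (2), or their regions share no triangle, $N=4$, and there is no boundary variable.
\end{lem}

\begin{proof}
A polynomial of type (4) has four terms. Dividing by the term with coefficient $2$ gives $a/b+b/a+2+d^2$, from which we recover $d$ and hence $c$. So $\gamma$ and $\delta$ have types (1)--(3).

Let $E_\gamma$ be the set of sides occurring in the formula for $F_\gamma$, other than boundary segments of value $1$. Each variable of $F_\gamma$ determines the side it comes from, so $E_\gamma=E_\delta$. This set contains neither of the two diagonals. Any side of a triangle in the region of $\gamma$ belongs to $E_\gamma$, or is a boundary segment of value $1$, or has both of its adjacent triangles in that region. The same holds for $\delta$.

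\smallskip\noindent\underline{\textbf{Case 1}}: the regions share no triangle. Each member of $E_\gamma$ is then an arc separating the two regions. So the four triangles make up all of $S$, and every boundary segment has value $1$.

\smallskip\noindent\underline{\textbf{Case 2}}: they share one triangle. The diagonal of $\delta$ then has exactly one adjacent triangle in the region of $\gamma$. So it belongs to $E_\gamma$, a contradiction.

\smallskip\noindent\underline{\textbf{Case 3}}: they coincide. If $\gamma$ had type (1), neither triangle would be folded, and $\delta$ would be its own diagonal and a member of $E_\gamma$. So neither $\gamma$ nor $\delta$ has type (1). They cannot both have type (3), since $T^\flat$ contains only one of $d,e$. Hence both have type (2).
\end{proof}

\begin{prop}\label{normal}
Suppose that $N\neq4$ or that there is a boundary variable. If $\gamma\in T^\flat$ flips to $\gamma'$, then $\hat F_\gamma=\gamma\gamma'$.
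\end{prop}

\begin{proof}
Let $\delta\neq\gamma$. By (\ref{val}), $v_\delta(F_\gamma)>0$ exactly when $F_\delta$ divides $F_\gamma|_{\delta\leftarrow0}$. If $\delta$ occurs in $F_\gamma$ this specialisation is a monomial, except for $(\gamma,\delta)=(c,d)$ in case (4). There $F_d=a+b$, and (\ref{val}) gives $v_d(F_c)=2$. If $\delta$ does not occur in $F_\gamma$, divisibility means $F_\delta=F_\gamma$. By Lemma \ref{coincide} this happens only in case (2), with $\delta$ the other quasi-arc of $T^\flat$ in the digon, and then $v_\delta(F_\gamma)=1$. So $\hat F_\gamma$ equals $F_\gamma$, $F_\gamma/\delta$, $F_\gamma$, $F_\gamma/d^2$ in cases (1), (2), (3), (4) respectively. In each case this is $\gamma\gamma'$.
\end{proof}

\subsection{Proof of the main theorem.}

\begin{thm}\label{main}
Let $(S,M)$ be a marked surface with $N\geq2$. If $N\in\{2,4\}$, assume that there is at least one boundary variable. For any ideal triangulation $T$, the seeds of $\ALP(\Sigma_T)$ are the seeds $\Sigma_{T'}$ of all ideal triangulations $T'$, and its mutations are the flips. Sending a quasi-arc to its length identifies $\Delta^\otimes(S,M)$ with the cluster complex and $E^\otimes(S,M)$ with the exchange graph. Every cluster variable has non-negative Laurent coefficients in every cluster.
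\end{thm}

\begin{proof}
By Lemma \ref{seed} the $\Sigma_{T'}$ are LP seeds. By Proposition \ref{normal} and Lemma \ref{laurent} they satisfy the two hypotheses of Proposition \ref{recognise}, with $\Sigma^i$ given by the flip. So flips are LP mutations, and all $\Sigma_{T'}$ are reached because the flip graph is connected. By Lemma \ref{laurent} the lengths of distinct quasi-arcs are distinct, and their expansions are positive.
\end{proof}

\begin{exmp}
Give the boundary of the once-punctured triangle the value $1$. Two radii $x,z$ and the arc $y$ which cuts off the digon containing them form the seed $\{(x,1+y),(y,x+z),(z,1+y)\}$ of \cite[Example 4.7]{LP}. Its $7$ variables are the three radii, the three other non-rim arcs and the puncture. Its $10$ clusters are the ideal triangulations.

In general the quasi-arcs $r,r',p$ of a punctured digon lie pairwise in clusters, but not all in one. So $\Delta^\otimes(S,M)$ cannot be defined by pairwise compatibility once a puncture is a quasi-arc.
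\end{exmp}

\subsection{Tagged seeds and excluded surfaces.}

In a folded triangle around a puncture, the tagged setting \cite{FT,W2} uses the variables $r$ and $r^{\bowtie}=rp$ in place of $r$ and $p$. Let $\Sigma_T^{\bowtie}$ be $\Sigma_T$ rewritten in these variables at all such triangles. These seeds are the source of the obstruction in \cite[Subsection 4.6]{W1}, and we can describe their LP algebras too.

\begin{cor}
Let $(S,M)$ be as in Theorem \ref{main}. Cut it along the inner arcs of $T$ whose cores are punctures, give the new boundary segments the value $1$, and call the result $(S',M')$. The cluster complex of $\ALP(\Sigma_T^{\bowtie})$ is the iterated simplicial wedge of $\Delta^\otimes(S',M')$ at the former rims of these arcs.
\end{cor}

\begin{proof}
The cut surface has the same triangles and boundary variables, so Theorem \ref{main} applies to it. Each former rim $\ell$ now has type (1), with $F_\ell=a+b$, and all other exchange polynomials are given by the same formulas as before. Thus $\Sigma_T^{\bowtie}$ is obtained by splitting each $\ell$ as $rr^{\bowtie}$. Apply Lemma \ref{wedge}.
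\end{proof}

\noindent\textbf{Remark}: Theorem \ref{main} fails for each of the five closed surfaces with $N=4$. The four-punctured sphere, the thrice-punctured projective plane and the twice-punctured Klein bottle are obtained by gluing two regions of type (2) or (3) along $a$ and $b$. Gluing two M\"obius strips with one side reversed gives the once-punctured surface of non-orientable genus three. The twice-punctured torus is a chequerboard of two quadrilaterals. In each case $F_\gamma=F_\delta$ for quasi-arcs in different regions. Then $v_\delta(F_\gamma)=1$, and mutation at $\gamma$ is not the flip. The two orientable cases are treated in Example \ref{closed}.

\section{Quivers and their LP structure}

Let $B=(b_{ij})$ be an extended exchange matrix with $n$ columns and skew-symmetric principal part, and let $R$ be the polynomial ring in the frozen variables. The exchange binomial $F_j$ is the numerator of $1+\hat y_j$, where $\hat y_j=\prod_ix_i^{b_{ij}}$. We assume that every $F_j$ is irreducible and non-constant. Equivalently, the greatest common divisor of each column is a power of $2$ (possibly $1$), and this is preserved by mutation. Write $\Sigma_B$ for the resulting LP seed.

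In this section `seed', `cluster' and `mutation' refer to the cluster algebra unless preceded by `LP'. We use two facts. Cluster variables lie in the Laurent ring $L(t)$ over $R$ of every seed $t$ \cite[Proposition 11.2]{FZ2}, and a seed is determined by its cluster \cite{GSV}.

\subsection{Staircase seeds.}

Two variables of a seed are \df{twins} if their columns are equal. This partitions the cluster into \df{classes}. Two classes are \df{opposite} if their columns are negatives of each other, and $F_i=F_j$ exactly when $x_i,x_j$ lie in equal or opposite classes. In that case $b_{ij}=0$. It follows from the rule for matrix mutation that mutating at $x_i$ moves it from its class to the opposite class, which may have been empty, and leaves the partition otherwise unchanged.

\begin{defn}
An \df{ordered seed} $o$ is a seed with a total order on each class. An \df{elementary mutation} mutates the first member of a class and makes the new variable the first member of the opposite class. A \df{chamber} is an equivalence class of ordered seeds under elementary mutations.

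The \df{staircase seed} $\Sigma(o)$ replaces each class $(x_1,\dots,x_k)$ by
\[ u_1=x_1/x_2,\quad\dots,\quad u_{k-1}=x_{k-1}/x_k,\quad u_k=x_k, \]
all having the exchange binomial of the class as their exchange polynomial.
\end{defn}

The binomials involve a class only through the product $x_1\cdots x_k=u_1u_2^2\cdots u_k^k$. So they are sums of two coprime monomials in the new variables. The Laurent ring is unchanged, so they remain irreducible, and $\Sigma(o)$ is an LP seed. If $B$ has no twins then $\Sigma(o)=\Sigma_B$.

\begin{lem}\label{stair}
The LP mutation of $\Sigma(o)$ at $u_q$ is $\Sigma(o')$, where $o'$ is obtained by elementary mutations at $x_1,\dots,x_q$ in turn. Hence the LP seeds of $\ALP(\Sigma(o))$ are the staircase seeds of the chamber of $o$.
\end{lem}

\begin{proof}
Let $F$ be the binomial of the class, and let $(z_1,\dots,z_l)$ be the opposite class, with $z_1=1$ if $l=0$. For a staircase variable $u\neq u_q$, the polynomial $F|_{u\leftarrow0}$ is $F$ or a monomial. So $v_u(F)$ is $1$ if $u$ comes from one of these two classes, and $0$ otherwise. The staircase variables of the two classes have product $x_1z_1$. Therefore $u_q$ is exchanged with $F/(x_1z_1)=x_1'/z_1$.

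In $o'$ the two classes are $(x_{q+1},\dots,x_k)$ and $(x_q',\dots,x_1',z_1,\dots,z_l)$. Since $x_{i+1}'/x_i'=u_i$, the two LP clusters agree. The binomial $F$ is unchanged under both kinds of mutation.

Let $x_j$ lie in another class and put $b=b_{1j}$. Write $\hat y_j=P^bK$, where $P=x_1\cdots x_k/(z_1\cdots z_l)$ and $K$ involves neither class. If $b=0$, neither kind of mutation alters $F_j$. Otherwise let $m$ be the monomial of $F$ not containing $x_j$. Each of the $q$ matrix mutations replaces $x_i^b$ by $(m/x_i')^b=(x_im/F)^b$, so the new column is the exponent vector of $P^b(m/F)^{qb}K$ in the new variables. LP mutation substitutes $u_q\leftarrow u_qm/F$. As $u_q$ has exponent $q$ in $P$, this turns $\hat y_j$ into the same expression. The remaining steps of LP mutation clear monomial factors, so the new exchange polynomials agree.
\end{proof}

\subsection{The reflection group.}

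Let $x_a,x_b$ be twins in a seed $t$. The $R$-automorphism $s$ of the ambient field which exchanges them and fixes the other variables of $t$ preserves $t$. So it permutes the seeds. We call $s$ a \df{reflection}, and let $W$ be the group generated by all reflections, taken over all seeds.

Give $x_a$ degree $1$, $x_b$ degree $-1$, and the other variables of $t$ and $R$ degree $0$. Every $\hat y_j$ has degree $0$. This persists under mutation, so every cluster variable $x$ is homogeneous (compare \cite{Gra}), of degree $\alpha(x)$ say. We call the function $\alpha$ a \df{root}. Put $h=x_a/x_b$. Exchanging $x_a$ and $x_b$ amounts to scaling them by $h^{-1}$ and $h$, so
\begin{equation}\label{reflect}
s(x)=h^{-\alpha(x)}x,\qquad \alpha(h)=2,\qquad \alpha\circ s=-\alpha .
\end{equation}
As $\alpha$ takes the value $1$, the reflection determines $(\alpha,h)$ up to replacing it by $(-\alpha,h^{-1})$. The group $W$ permutes the roots.

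\begin{lem}\label{dichotomy}
Let $t$ be any seed, and let $\alpha$ be a root with reflection $s$.
\begin{enumerate}
\item[(a)] The ring $L(t)$ determines $t$.
\item[(b)] If $\alpha$ takes both signs on the cluster of $t$, then $\alpha$ and $s$ are the root and reflection of a pair of twins in $t$.
\item[(c)] $\alpha$ is non-zero on at least two variables of $t$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $L(t)=L(t')$, the variables of each seed are Laurent monomials in those of the other. The exponents are non-negative, because cluster variables remain Laurent after one mutation and no $F_j$ is a unit. Mutually inverse non-negative integer matrices are permutation matrices, so the clusters agree.

(b) Choose positive integers $m_i$ with $\sum m_i\alpha(x_i)=0$. By (\ref{reflect}), $\prod s(x_i)^{m_i}=\prod x_i^{m_i}$. So each $s(x_i)$ is a unit of $L(t)$ and each $x_i$ is a unit of $L(st)$. By (a), $st=t$. Thus $s$ permutes the cluster, moving exactly the variables of non-zero degree. All ratios $x_i/s(x_i)$ are powers of $h$, so the permutation is a transposition of two variables, whose degrees are opposite. These degrees are $\pm1$, since some element of $L(t)$ has degree $1$. The matrix of $t$ is invariant under the transposition, so the two variables are twins.

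(c) Some element of $L(t)$ has degree $1$, so some $x_i$ has non-zero degree. Suppose it is the only one. Every $\hat y_j$ has degree $0$, so $b_{ij}=0$ for all $j$. This remains true under all mutations, and so every cluster has just one variable of non-zero degree. This contradicts the definition of a root.
\end{proof}

A \df{weight} for an ordered seed $o$ gives each variable $x$ a number $m_x>0$, increasing strictly along each class. By Lemma \ref{dichotomy}, $\sum m_x\alpha(x)$ is non-zero and its sign does not depend on the weight. We call it the \df{sign} of $\alpha$ on $o$.

\begin{lem}\label{signs}
Signs are constant on each chamber. If $s$ transposes two consecutive twins of $o$, then the two roots of $s$ are the only roots whose signs on $o$ and $so$ differ.
\end{lem}

\begin{proof}
Let $o'$ be the elementary mutation of $o$ at $x$. Take a weight for $o$ and delete $m_x$. By Lemma \ref{dichotomy}(c) we may assume that the remaining sum $\sum m_z\alpha(z)$ is non-zero. Giving $x$, or $x'$, a sufficiently small value produces a weight for $o$, or $o'$, without changing the sign of this sum. This proves the first claim. The second follows from Lemma \ref{dichotomy}(b), as $o$ and $so$ differ only in the order of one pair.
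\end{proof}

Fix a chamber $C$. Let $\cS$ be the set of reflections which transpose consecutive twins $x_i,x_{i+1}$ in some member of $C$. For $s\in\cS$ let $\alpha_s$ be its root which is negative on $C$, and let $h_s=x_i/x_{i+1}$ be the corresponding ratio. By (\ref{reflect}), $h_s$ depends only on $s$.

\begin{prop}\label{coxeter}
$(W,\cS)$ is a Coxeter system, and $W$ acts simply transitively on the chambers. Writing $|w|$ for the length of $w$, the root $\alpha_s$ is positive on $wC$ if and only if $|sw|<|w|$.
\end{prop}

\begin{proof}
The union of the chambers $wC$, for $w\in\langle\cS\rangle$, is closed under elementary mutations and under transposing consecutive twins. Any mutation is elementary after reordering, so this union contains all ordered seeds. Any two twins are consecutive in some order, so every reflection is conjugate under $\langle\cS\rangle$ to an element of $\cS$. Hence $\cS$ generates $W$, and $W$ is transitive on chambers.

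We use the following criterion \cite[Chapter IV, \S1.7, Proposition 6]{Bou}. Let $\cS$ be a set of involutions generating $W$, and let $P_s\subset W$ be subsets with $1\in P_s$ and $P_s\cap sP_s=\varnothing$. Suppose that $w\in P_s$ and $ws'\notin P_s$, with $s'\in\cS$, imply $sw=ws'$. Then $(W,\cS)$ is a Coxeter system and $P_s=\{w:|sw|>|w|\}$.

Take $P_s=\{w:\alpha_s\text{ is negative on }wC\}$. Then $1\in P_s$, and $P_s\cap sP_s=\varnothing$ by (\ref{reflect}). For the last condition choose $o\in C$ in which $s'$ transposes consecutive twins. Then $ws'w^{-1}$ transposes consecutive twins of $wo$ and changes the sign of $\alpha_s$. By Lemma \ref{signs} it equals $s$. So the criterion applies. Finally, if $wC=C$ then $|sw|>|w|$ for all $s\in\cS$, and so $w=1$.
\end{proof}

\subsection{The LP algebra of a quiver.}

\begin{thm}\label{quivermain}
Let $B$ have skew-symmetric principal part and irreducible, non-constant exchange binomials. Let $o_0$ be an ordering of its seed, with chamber $C$ and Coxeter system $(W,\cS)$.
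\begin{enumerate}
\item[(a)] The LP cluster variables of $\ALP(\Sigma(o_0))$ are one cluster variable from each $W$-orbit, together with the elements $h_s$ for $s\in\cS$. These are all distinct.
\item[(b)] Each $W$-orbit of seeds contains exactly one seed $t$ underlying a member of $C$, and the orbits correspond bijectively to the LP clusters. The LP cluster of $t$ consists of the representatives of the orbits of its variables and the $h_s$ with $s\in\cS$ and $st=t$. LP mutation corresponds to mutation at a non-empty subset of one class.
\item[(c)] If $B$ has no twins, (a) and (b) describe $\ALP(\Sigma_B)$. In general let $\bar B$ be obtained by keeping one vertex from each class. Then $\bar B$ has no twins, and the cluster complex of $\ALP(\Sigma_B)$ is obtained from that of $\ALP(\Sigma_{\bar B})$ by iterated simplicial wedges, $k-1$ for each class of size $k$.
\end{enumerate}
\end{thm}

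\begin{proof}
(a) By Lemma \ref{stair} the LP cluster variables are the $h_s$ and the variables which are last in their class in some member of $C$. Call the latter \textit{final}. Every cluster variable is last in some ordered seed, so by Proposition \ref{coxeter} every orbit contains a final variable.

If $x$ is final and a root $\beta$ is negative on $C$, then $\beta(x)\leq0$ by Lemma \ref{dichotomy}(b). Suppose that $x$ and $wx$ are both final, with $w\neq1$. Choose $s\in\cS$ with $|sw|<|w|$. Then $-\alpha_s\circ w$ is negative on $C$, so $\alpha_s(wx)\geq0$. Since $wx$ is final, $\alpha_s(wx)\leq0$ as well. By (\ref{reflect}), $swx=wx$. Induction on $|w|$ now gives $wx=x$.

The ratio $h_s=x_i/x_{i+1}$ is not Laurent after mutation at $x_{i+1}$, so it is not a cluster variable. Suppose $h_s=h_{s'}$ with $s\neq s'$. By (\ref{reflect}),
\[ \alpha_s\circ s'=\alpha_s-2\alpha_{s'},\qquad \alpha_{s'}\circ s=\alpha_{s'}-2\alpha_s . \]
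By Lemma \ref{signs} both roots are negative on $C$. But their sum $-\alpha_s-\alpha_{s'}$ is positive against any weight, a contradiction.

(b) Every orbit of seeds meets $C$, by transitivity. Suppose $o,o'\in C$ have seeds in the same orbit. Any reordering is effected by reflections, so $o'=wo$ for some $w\in W$. Then $wC=C$, so $w=1$. By Lemma \ref{dichotomy}(a) the LP cluster of $\Sigma(o)$ determines the seed of $o$. This gives the bijection.

The variables of a class lie in one orbit, represented by the last of them. The other staircase variables are the $h_s$ with $s$ in the set $J\subset\cS$ of transpositions of consecutive twins of $o$. These reflections fix $t$. Conversely, let $s\in\cS$ fix $t$. Then $\alpha_s$ takes both signs on $t$ by (\ref{reflect}), so $s$ transposes twins of $t$. Hence $s\in\langle J\rangle\cap\cS$, and this set equals $J$ in any Coxeter system. The statement about mutation is Lemma \ref{stair}, since subsets of a class of equal size are equivalent under $W$.

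(c) Each deleted row equals a retained row. So the retained columns are still distinct and keep their greatest common divisors. The LP seed $\Sigma_B$ arises from $\Sigma_{\bar B}$ by splitting each variable into the members of its class. Apply Lemma \ref{wedge} repeatedly.
\end{proof}

\subsection{Orientable surfaces with laminations.}

Let $(S,M)$ be oriented with $N\geq3$, and let the principal part of $B$ be the signed adjacency matrix of a tagged triangulation. The frozen rows are arbitrary. Equivalently, they are the shear coordinates of an arbitrary multi-lamination \cite{FT}. The seeds are then indexed by tagged triangulations, plain ones only if $S$ is closed with one puncture. The columns of the principal part have entries $0,\pm1,\pm2$, and they are non-zero by Lemma \ref{seed}. So Theorem \ref{quivermain} applies, and it remains to find $W$. A \df{conjugate pair} at a puncture $p$ is a pair of tagged arcs differing only in their tag at $p$.

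\begin{cor}\label{laminated}
Suppose $N\neq4$, and let $P$ be the set of punctures at which some conjugate pair are twins. Then $W\cong(\Z/2)^P$ is the group of tag changes at $P$. The LP algebra of a staircase seed has one variable for each puncture in $P$, and one for each tagged arc with its tags at $P$ forgotten. Its clusters correspond to tagged triangulations up to tag changes at $P$.
\end{cor}

\begin{proof}
After changing tags, the binomials of the principal part of any seed are those of some $\Sigma_T^{\bowtie}$ with all boundary values $1$. By Lemma \ref{coincide}, twins lie in a common punctured digon. The principal columns of a conjugate pair are equal and non-zero. Those of the two radii $r,r'$, one mutation away, are therefore opposite. So twins form a conjugate pair at some puncture $p$. Their reflection and the tag change at $p$ agree on one tagged triangulation and commute with flips, so they act identically. Thus $W\cong(\Z/2)^P$. Every reflection is conjugate to an element of $\cS$, so $\cS$ consists of these $|P|$ tag changes. Now apply Theorem \ref{quivermain}.
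\end{proof}

\begin{exmp}\label{closed}
Consider the four-punctured sphere and the twice-punctured torus, without coefficients. A vector $\omega\in\mathbb Q^M$ defines a grading in which a tagged arc from $p$ to $q$ has degree $\pm\omega_p\pm\omega_q$, with a minus sign at each notched end. The exchange matrix has corank $|M|$ \cite[Theorem 14.3]{FST}, so every root has this form.

Conjugate pairs give the roots $\pm e_p$. By Lemma \ref{coincide}, any other pair of twins have regions with no common triangle. Their root vanishes on the remaining arcs, which connect all the punctures. So the $|\omega_p|$ are all equal, and they equal $\frac12$ because one arc has degree $1$. Such twins exist: the surface is glued from two quadrilaterals with the same binomial, and their diagonals are twins after flipping one if necessary. Tag changes then give all choices of sign.

The roots are therefore $\pm e_p$ and $(\pm\frac12,\dots,\pm\frac12)$. They form a root system of type $D_4$ for the sphere and of type $B_2$ for the torus. By (\ref{reflect}) each reflection of $W$ acts as a linear reflection preserving this system, and by Proposition \ref{coxeter} the action is faithful. So $W$ is the corresponding Weyl group, of order $192$ or $8$, and Theorem \ref{quivermain} describes the LP algebras of both surfaces.
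\end{exmp}

\end{document}
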